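\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\rmi{\mathrm i}
\newcommand\rme{\mathrm e}
\newcommand\id{\operatorname{Id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sech{\operatorname{sech}}
\newcommand\M{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{The Suslov problem with an arbitrary unbalanced inertia tensor:\\
Scattering, solvability and all cases with an additional integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonholonomic Suslov problem, assuming only that the constraint is not imposed along a principal axis. For the free body we compute the scattering angle for every inertia tensor. We prove that meromorphicity of the solutions, their solvability by quadratures, the existence of a polynomial additional integral, and the existence of a merely continuous one are all equivalent to a single explicit condition involving an odd integer. This completes and corrects a theorem of Fedorov, Maciejewski and Przybylska.

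The same condition is necessary for an additional integral in the presence of any smooth potential and any gyrostatic momentum. For the heavy gyrostat we obtain the complete list: an additional integral exists only in the odd free cases and in the nonholonomic Hess--Sretensky case.
\end{abstract}

\section{Introduction}

For a rigid body with a fixed point, knowing the angular velocity $\omega(t)$ is only half of the solution. The orientation in space has to be recovered from the Poisson equations, and this may be impossible by quadratures even when $\omega(t)$ is elementary.

A classical example is the problem of Suslov \cite{Su}, in which the component of $\omega$ along an axis $e_3$ fixed in the body is forced to vanish. With a constant gyrostatic momentum $k$ and a smooth potential $V(\gamma)$, the equations are
\begin{equation}\label{eq:main}
\mathbb I\dot\omega=(\mathbb I\omega+k)\times\omega+\gamma\times\nabla V+\lambda e_3,
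\qquad \dot\gamma=\gamma\times\omega,\qquad \omega_3=0 .
\end{equation}
Here $\mathbb I$ is the inertia tensor, $\gamma\in S^2$ is a vector fixed in space, and $\lambda$ is a multiplier. We call the problem \emph{free} if $V=0$ and $k=0$, and \emph{heavy} if $V=\langle r,\gamma\rangle$. Throughout, $\mathbb I$ is \emph{unbalanced}, that is, $e_3$ is not one of its eigenvectors. For non-integrability results in the balanced case, see \cite{Zi,MP02}.

The free problem was reduced to a Riccati equation by Vagner (see \cite{BBM1}). Fedorov, Maciejewski and Przybylska \cite{FMP} showed that its solutions can be meromorphic only if a certain exponent $p$ is an integer and, in a suitable frame, $I_{13}=0$. For odd $p$ they constructed polynomial integrals; see also \cite{BKM}. Under the restriction $I_{13}=0$ they also found the angle between the limit axes of rotation, and they left the general tensor as an open problem. Their proof of non-solvability for even $p$ relies on a conjecture about logarithmic terms, checked up to $p=10$. Numerical evidence that the free problem has no other analytic integrals is given in \cite{BBM1}.

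For the heavy body, an additional integral is known in an analogue of the Hess case \cite{BBK,BBM1}. Cases with an additional integral for the gyrostat were identified in \cite{MP22}. The absence of an analytic integral for a general heavy body is reported in \cite[Remark~7]{BBM2} on numerical grounds. We know of no earlier proof that the lists of such cases are complete. That is the main contribution of this paper; no novelty is claimed for the integrals themselves.

\paragraph{Contents of the paper.}
In Section 2 we normalize the equations and specify the notion of an additional integral.

Section 3 treats the free problem. For every inertia tensor we find the monodromy group, the scattering angle and the differential Galois group. In particular, we prove the conjecture of \cite{FMP} and show that the even values of $p$ must be removed from their meromorphicity theorem.

Section 4 records the known integrals in the form needed later.

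In Section 5 we prove that, outside the odd cases, every continuous first integral is constant on all high energy levels, whatever the potential and the gyrostatic momentum.

In Section 6 we find all heavy gyrostats that have an additional integral.

\section{Normal form of the equations and generic solutions}

By a choice of the body frame we may assume
\[
I_{12}=0,\qquad I_{11}\ge I_{22},\qquad I_{13}\ge0\ge I_{23},\qquad (I_{13},I_{23})\ne(0,0).
\]
With $\ell=I_{13}\omega_1+I_{23}\omega_2$, the dynamic equations read\footnote{These agree with \cite{BBM1,BBM2}. The right-hand sides of equations (2.1) of \cite{FMP} differ from them by the constant factor $-I_{11}I_{22}$. This changes only the expressions of the parameters $a,p,q$ below through $I_{ij}$. Numbered statements of \cite{FMP} are quoted from the arXiv version.}
\[
I_{11}\dot\omega_1=-(\ell+k_3)\omega_2+(\gamma\times\nabla V)_1,\qquad
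I_{22}\dot\omega_2=(\ell+k_3)\omega_1+(\gamma\times\nabla V)_2 .
\]
Put $J=\sqrt{I_{11}I_{22}}$, $\delta=I_{13}^2I_{22}+I_{23}^2I_{11}$, $\kappa=J^4/\delta$, and
\[
u=\frac{J^2}{\delta}(-I_{23},I_{13},0),\qquad v=-\frac{J}{\delta}(I_{13}I_{22},I_{23}I_{11},0).
\]
Then $\langle\mathbb Iu,u\rangle=\langle\mathbb Iv,v\rangle=\kappa$, $\langle\mathbb Iu,v\rangle=0$ and $u\times v=(\kappa/J)e_3$. Writing $\omega=xu+yv$, we have $\ell=-Jy$ and
\begin{equation}\label{eq:xy}
\dot x=y(y+g)+\langle u,T\rangle,\qquad \dot y=-x(y+g)+\langle v,T\rangle,\qquad
\dot\gamma=\gamma\times(xu+yv),
\end{equation}
where $g=-k_3/J$, $U=V/\kappa$ and $T=\gamma\times\nabla U$. The energy is $H=\frac12(x^2+y^2)+U$.

The inertia tensor enters through three non-negative numbers,
\[
a=|u|,\qquad
p=\frac{I_{11}|I_{23}|\sqrt{I_{22}(I_{11}-I_{22})}}{\delta},\qquad
q=\frac{I_{22}I_{13}\sqrt{I_{11}(I_{11}-I_{22})}}{\delta}.
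\]
They satisfy $|v|^2-|u|^2=p^2-q^2$ and $\langle u,v\rangle=pq$. Hence $|u\times v|^2=(a^2+p^2)(a^2-q^2)$, so that
\begin{equation}\label{eq:qa}
0\le q<a .
\end{equation}
The decisive condition will be that $q=0$ and $p$ is an odd integer. Equivalently,
\begin{equation}\label{eq:O}
I_{13}=0,\qquad I_{22}(I_{11}-I_{22})=p^2I_{23}^2,\qquad p\in\{1,3,5,\dots\}. \tag{O}
\end{equation}
In this case $u=ae_1$ and $v=be_2$, where $a=-I_{22}/I_{23}$ and $b=\sqrt{a^2+p^2}$.

In the free problem all levels of positive energy are equivalent under scaling. On the level $H=\frac12$, up to a shift of time, the non-constant solutions of the dynamic equations are
\begin{equation}\label{eq:om}
\omega(t)=u\tanh t\pm v\sech t .
\end{equation}
The change $v\to-v$ amounts to $q\to-q$ and affects none of the statements below, so we take the upper sign. Let $n_\pm$ be the value at $t=0$ of the solution $\gamma(t)$ which tends to $u/a$ as $t\to\pm\infty$. The \emph{scattering angle} $\Delta\psi\in[0,\pi]$ is the angle between $n_-$ and $n_+$.

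For $h>\max U$ the level $H=h$ is diffeomorphic to $S^1\times S^2$. A continuous first integral on such a level will be called \emph{regular} if it is not constant on any non-empty open subset of the level. An \emph{additional integral} is a $C^1$ first integral $F$ on $\R^2\times S^2$ such that $dF\wedge dH\neq0$ on a dense set. This includes all polynomial and all real analytic integrals independent of $H$.

An additional integral is regular on some levels of arbitrarily large energy. Indeed, for each member of a countable base of $S^1\times S^2$, the set of $h>\max U$ for which $F$ is non-constant on it is open and dense, and Baire's theorem applies.

\section{Solvability analysis of the free problem}

\begin{problem}
Determine the inertia tensors for which the free problem is integrable, and find the scattering angle in general.
\end{problem}

The next two theorems solve both parts.

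\begin{theorem}\label{thm:free}
For the free problem the following are equivalent:
\begin{enumerate}
\item[(i)] condition \eqref{eq:O} holds;
\item[(ii)] $\Delta\psi=\pi$;
\item[(iii)] all solutions of the Poisson equations with coefficients \eqref{eq:om} are meromorphic in $\C$;
\item[(iv)] all these solutions are Liouvillian over $\C(\rme^t)$;
\item[(v)] there is a polynomial additional integral;
\item[(vi)] there is a non-constant continuous first integral on some level of positive energy.
\end{enumerate}
If they fail, the differential Galois group of the Poisson equations is $\mathrm{SO}(3,\C)$.
\end{theorem}

\begin{theorem}\label{thm:angle}
For every unbalanced inertia tensor, $\Delta\psi\ne0$ and
\begin{equation}\label{eq:angle}
\cos^2\frac{\Delta\psi}{2}=
\cos^2\frac{\pi p}{2}\;\frac{\cosh^2(\pi q/2)}{\cosh^2(\pi a/2)}
+\sin^2\frac{\pi p}{2}\;\frac{\sinh^2(\pi q/2)}{\sinh^2(\pi a/2)} .
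\end{equation}
\end{theorem}

For $q=0$ this is the formula of \cite{FMP}. In this section we prove Theorem~\ref{thm:angle} and the equivalence of (i)--(iv). The implication (i)$\Rightarrow$(v) is Proposition~\ref{pro:P}, (v)$\Rightarrow$(vi) is clear, and (vi)$\Rightarrow$(i) is a special case of Theorem~\ref{thm:pot}(a).

\subsection{The monodromy group and the scattering angle}

For $w\in\C^3$ put $\hat w=\frac{\rmi}{2}\sum w_j\sigma_j$, where $\sigma_j$ are the Pauli matrices. Then $\hat w^2=-\frac14\langle w,w\rangle\id$. The Poisson equations are the image of the system $\dot\Psi=\hat\omega\Psi$ under the covering $\mathrm{SL}(2,\C)\to\mathrm{SO}(3,\C)$. In the variable $s=\sinh t$ this system becomes
\begin{equation}\label{eq:fuchs}
\frac{d\Psi}{ds}=\frac{s\hat u+\hat v}{1+s^2}\,\Psi
=\frac12\left(\frac{\hat u-\rmi\hat v}{s-\rmi}+\frac{\hat u+\rmi\hat v}{s+\rmi}\right)\Psi .
\end{equation}
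It is Fuchsian with three singular points, so it reduces to the Gauss hypergeometric equation. Systems of this kind are familiar as solvable two-level models in quantum optics \cite{CH}. The residues at $s=\rmi$ and $s=-\rmi$ have eigenvalues $\pm(p+\rmi q)/4$ and $\pm(p-\rmi q)/4$, respectively.

Choose a unitary basis in which $\hat u=\operatorname{diag}(\rmi a/2,-\rmi a/2)$. The point $\infty$ is non-resonant. Hence there is a matrix $\Phi(s)$, holomorphic at $\infty$ with $\Phi(\infty)=\id$, such that
\[
\Psi_+=\Phi(s)\,s^{\hat u}\quad(s\gg0),\qquad \Psi_-=\Phi(s)\,(-s)^{\hat u}\quad(s\ll0)
\]
are fundamental matrices. Continue them along the real axis, where the coefficient matrix is skew-Hermitian and traceless. They take values in $\mathrm{SU}(2)$ there, so
\[
\Psi_-=\Psi_+S,\qquad S=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix}\in\mathrm{SU}(2).
\]
At $s=0$ the first columns of $\Psi_\pm$ are unit spinors of the vectors $n_\pm$. Therefore $|\alpha|=\cos(\Delta\psi/2)$.

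Now continue $\Psi_-$ along the real axis to $s\gg0$, and return along a large half-circle in the upper or in the lower half-plane. These two loops generate the fundamental group and encircle $\rmi$ and $-\rmi$, respectively. Their monodromy matrices are
\begin{equation}\label{eq:mon}
M_+=ES,\qquad M_-=E^{-1}S,\qquad E=\rme^{\rmi\pi\hat u}=\operatorname{diag}(\rme^{-\pi a/2},\rme^{\pi a/2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
The local exponents at $s=\rmi$ determine $\tr M_+$. Comparing with \eqref{eq:mon}, we get
\begin{equation}\label{eq:tr}
\tfrac12\tr M_+=\operatorname{Re}\alpha\,\cosh\frac{\pi a}2-\rmi\operatorname{Im}\alpha\,\sinh\frac{\pi a}2=\cos\frac{\pi(p+\rmi q)}2 .
\end{equation}
The real and imaginary parts give \eqref{eq:angle}. By \eqref{eq:qa}, the right-hand side of \eqref{eq:angle} is less than $1$.
\end{proof}

Thus $\beta\neq0$ always. By \eqref{eq:tr}, $\alpha=0$ exactly when $q=0$ and $p$ is odd. This proves (i)$\Leftrightarrow$(ii).

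\subsection{Meromorphic solutions and differential Galois analysis}

The map $t\mapsto\sinh t$ has ramification of order two at every preimage of $\pm\rmi$, and the singularities are regular. Hence (iii) holds if and only if both $M_+^2$ and $M_-^2$ are scalar. Since $\beta\ne0$, the matrices $M_\pm$ are not scalar. By the Cayley--Hamilton identity, $M_\pm^2$ is then scalar if and only if $\tr M_\pm=0$, that is, $\alpha=0$. This proves (i)$\Leftrightarrow$(iii).

The Galois group $G$ of the Fuchsian system \eqref{eq:fuchs} over $\C(s)$ is the Zariski closure of its monodromy group. Moreover, a system is solvable in Liouvillian functions if and only if the identity component of its Galois group is solvable (for both facts see \cite{PS}).

The group $G$ contains $M_+M_-^{-1}=E^2$, which has infinite order, so $G$ contains the diagonal torus. If $\alpha=0$, then $G$ is the normalizer of this torus, and its identity component is abelian. If $\alpha\ne0$, all four entries of $M_+$ are non-zero. Then $M_+$ normalizes neither the diagonal subalgebra nor either of the two triangular ones, so $G=\mathrm{SL}(2,\C)$.

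Passing to the quadratic extension $\C(\rme^t)$ of $\C(s)$ does not change the identity component. This proves (i)$\Leftrightarrow$(iv) and the last assertion of Theorem~\ref{thm:free}.

\begin{remark}
If $q=0$ and $p$ is even, then $\tr M_\pm=\pm2$, so $M_\pm^2$ are non-trivial unipotent matrices. The solutions therefore have logarithmic branching at the poles of $\omega(t)$, whereas for odd $p$ they have none. This proves Conjecture~1 of \cite{FMP}.

It also shows that Theorem~3.2 of \cite{FMP}, which asserts meromorphicity for every non-zero integer $p$ and is quoted in that form in \cite{Ts}, fails for even $p$. The shearing transformation in its proof creates off-diagonal poles which are not taken into account there.
\end{remark}

\section{Explicit first integrals}

Assume \eqref{eq:O}. Put $\sin\theta=\tanh t$ and $\cos\theta=\sech t$, so that $s=\tan\theta$. With a prime denoting $d/d\theta$, the Poisson equations for a vector $P$ become
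\begin{equation}\label{eq:P}
P_1'=-bP_3,\qquad P_2'=asP_3,\qquad P_3'=bP_1-asP_2 .
\end{equation}
The following solution is that of \cite{FMP,BKM}, in a different notation.

\begin{proposition}\label{pro:P}
Let $c_0=ab/(1+a^2)$ and
\begin{equation}\label{eq:c}
c_{j+1}=\frac{(2j+1)\big((2j+1)^2-p^2\big)}{(2j+2)\big((2j+3)^2+a^2\big)}\,c_j .
\end{equation}
Then, with all sums taken over $0\le j\le(p-1)/2$,
\begin{gather*}
P_1=\frac{\sin\theta}{ab}\sum\big((2j+1)^2+a^2\big)c_j\cos^{2j}\theta,\\
P_2=\sum c_j\cos^{2j+1}\theta,\qquad
P_3=-\frac1a\sum(2j+1)c_j\cos^{2j+1}\theta
\end{gather*}
is a solution of \eqref{eq:P} of unit length. It is a trigonometric polynomial of exact degree $p$, and $P(\pm\pi/2)=\pm e_1$. If $(x,y)=R(\sin\theta,\cos\theta)$, then $R^p\langle P(\theta),\gamma\rangle$ is a polynomial additional integral of the free problem.
\end{proposition}

\begin{proof}
The last two equations in \eqref{eq:P} hold term by term. The first is equivalent to \eqref{eq:c}, because
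\[
(\sin\theta\cos^{2j}\theta)'=(2j+1)\cos^{2j+1}\theta-2j\cos^{2j-1}\theta .
\]
The last non-zero $c_j$ has $2j+1=p$. The length of $P$ is constant and equals $1$ at $\theta=\pi/2$. Finally, $R$ and $\langle P,\gamma\rangle$ are conserved, and $P$ contains only monomials of odd degree at most $p$ in $\sin\theta,\cos\theta$.
\end{proof}

For $p=1$, that is, $b^2=a^2+1$, differentiation along \eqref{eq:xy} gives
\begin{equation}\label{eq:hess}
\frac{d}{dt}\left(x\gamma_1+\frac{y(a\gamma_2-\gamma_3)}{b}-\frac{g(\gamma_2+a\gamma_3)}{ab}\right)=-\gamma_3(T_2+aT_3).
\end{equation}
The right-hand side vanishes whenever $U$ is a function of $\gamma_2+a\gamma_3$, for any $g$. Up to a constant factor, the resulting integral is
\[
\langle\mathbb I\omega,\gamma\rangle+k_3\big(\gamma_3-I_{23}\gamma_2/I_{22}\big).
\]

\section{Non-integrability in an arbitrary potential field}

\begin{theorem}\label{thm:pot}
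Let $V\in C^\infty(S^2)$ and $k\in\R^3$ be arbitrary.
\begin{enumerate}
\item[(a)] If \eqref{eq:O} fails, then on every sufficiently high energy level all continuous first integrals of \eqref{eq:main} are constant.
\item[(b)] If \eqref{eq:O} holds with $p\ge3$, and $k_3\neq0$, then no sufficiently high energy level carries a regular integral.
\end{enumerate}
In both cases there is no additional integral.
\end{theorem}

The proof occupies the next three subsections. It compares the motions on the attractor and on the repeller of the system. The comparison is in the spirit of the scattering map of \cite{DLS}, and its first-order version is an instance of Melnikov's method.

\subsection{Necessary conditions---two vector fields on a sphere}

On the level $H=h$ put $(x,y)=R(\sin\theta,\cos\theta)$, where $R=\sqrt{2(h-U)}$, and introduce the time $d\tau=R\,dt$. Equations \eqref{eq:xy} become
\begin{equation}\label{eq:lev}
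\frac{d\theta}{d\tau}=N:=\cos\theta+\frac{\mu_1}{\rho}+\frac{\mu_2f}{\rho^2},\qquad
\frac{d\gamma}{d\tau}=\gamma\times w(\theta),
\end{equation}
where
\[
w=u\sin\theta+v\cos\theta,\qquad f=\langle w',\gamma\times\nabla U\rangle,\qquad \rho=\sqrt{1-2\mu_2U},
\]
and
\[
\mu=(\mu_1,\mu_2)=(\varepsilon g,\varepsilon^2),\qquad \varepsilon=(2h)^{-1/2}.
\]
We shall also consider \eqref{eq:lev} for arbitrary small $\mu\in\R^2$.

For $\mu=0$ the spheres $\theta=\pi/2$ and $\theta=-\pi/2$ are invariant. The first attracts and the second repels exponentially, and on both the flow is a rigid rotation. Hence the rate conditions in Fenichel's theorems on normally hyperbolic manifolds and asymptotic phase hold to every order. These theorems \cite{Fe1,Fe2} (see \cite{EKR} for the global fibration of the basin), applied with $\mu$ as an extra constant variable, give the following for small $\mu$.
\begin{itemize}
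\item There are invariant spheres $\Sigma^\pm_\mu=\{\theta=\theta^\pm(\gamma,\mu)\}$ with $\theta^\pm(\gamma,0)=\pm\pi/2$.
\item The basin of $\Sigma_\mu^\pm$ as $\tau\to\pm\infty$ has a projection $\pi^\pm_\mu$ onto $\Sigma^\pm_\mu$ which commutes with the flow. The distance between the trajectories of $z$ and $\pi_\mu^\pm(z)$ tends to zero as $\tau\to\pm\infty$.
\item The maps $\theta^\pm$ and $\pi^\pm$ are of class $C^3$ jointly in the point and in $\mu$.
\end{itemize}
Away from the two spheres, $N$ has the sign of $\cos\theta$. Hence the basin of $\Sigma^\pm_\mu$ is the complement of $\Sigma^\mp_\mu$.

We use $\gamma$ as the coordinate on $\Sigma_\mu^\pm$ and denote by $X^\pm_\mu$ the vector field of the system there. For $\mu=0$ the flow acts on $\gamma$ by rotations, so $\pi_0^\pm(\theta,\cdot)$ is a rotation of $S^2$. For small $\mu$, the map $\pi_\mu^\pm(\theta,\cdot)$ is therefore a diffeomorphism, uniformly for $\theta$ in a compact set avoiding $\mp\pi/2$.

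Fix a section $\theta=\theta_0$ with $\theta_0\in\{0,\pi\}$. It is transversal to the flow. Let $Y^\pm_\mu$ be the pull-back of $X_\mu^\pm$ to this section under $\pi^\pm_\mu(\theta_0,\cdot)$.

\begin{lemma}\label{lem:two}
Let $F$ be a continuous first integral of \eqref{eq:lev}. Then $F(\theta_0,\cdot)$ is invariant under the flows of both $Y^+_\mu$ and $Y^-_\mu$. It is constant near every point where these fields are linearly independent.
\end{lemma}

\begin{proof}
By uniform continuity, $F=F\circ\pi^\pm_\mu$. The restriction of $F$ to $\Sigma^\pm_\mu$ is invariant under $X^\pm_\mu$, which gives the first claim. Near a point of independence, the composition of the two flows is a local parametrization of the sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}(a)]
Take $\theta_0=0$. Then $Y_0^\pm=\pm a\,\gamma\times n_\pm$, and by Section~3 we have $0<\Delta\psi<\pi$. So these fields are independent outside the great circle $C$ through $n_+$ and $n_-$. At each point of $C$ at least one of them is non-zero and normal to $C$.

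By compactness, there is a compact set $K\subset S^2\setminus C$ such that every point of $S^2$ is carried into the interior of $K$ by one of the two flows in time at most $1$. For small $\mu$ this property persists, and so does the independence of the fields on $K$.

By Lemma~\ref{lem:two}, $F(0,\cdot)$ is locally constant on $S^2$, hence constant. Then $F$ is constant on $\Sigma_\mu^\pm$, and therefore on the whole level.
\end{proof}

From now on we assume \eqref{eq:O}. For small $\mu$ each field $X^\pm_\mu$ has exactly two zeros. They lie near $e_1$ and $-e_1$, and their eigenvalues are near $\pm\rmi a$. Let $z^+_\mu$ be the zero of $X_\mu^+$ near $e_1$, and let $z^-_\mu$ be the zero of $X_\mu^-$ near $-e_1$.

The fibres of $\pi^\pm_\mu$ over $z^\pm_\mu$ are invariant curves. We write them as graphs
\[
\gamma=G^+(\theta,\mu),\quad \theta\in[0,\pi],\qquad\qquad \gamma=G^-(\theta,\mu),\quad\theta\in[-\pi,0].
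\]
The functions $G^\pm$ are of class $C^3$, and $G^\pm(\theta,0)=P(\theta)$. The splitting of these two separatrices is measured by
\[
D(\mu)=\big(G^+(0,\mu)-G^-(0,\mu),\ G^+(\pi,\mu)-G^-(-\pi,\mu)\big),\qquad D(0)=0 .
\]

\begin{lemma}\label{lem:nec}
If $\mu$ is small and \eqref{eq:lev} has a regular integral, then $D(\mu)=0$, and the eigenvalues of $X^+_\mu$ at $z_\mu^+$ are purely imaginary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two} and transversality of the section, $Y_\mu^+$ and $Y_\mu^-$ are linearly dependent everywhere. The point $G^+(\theta_0,\mu)$ is a non-degenerate zero of $Y^+_\mu$. If $Y^-_\mu$ did not vanish there, $Y^+_\mu$ would locally be a multiple of $Y^-_\mu$, and its differential at the zero would have rank at most one. So $Y^-_\mu$ vanishes there too. Its only zero near $P(\theta_0)$ is the point of the graph of $G^-$. Thus $D(\mu)=0$.

If the eigenvalues had non-zero real part, $z^+_\mu$ would be a sink or a source on $\Sigma^+_\mu$. The integral would be constant on a neighbourhood of $z_\mu^+$ in $\Sigma_\mu^+$, and hence on its open preimage under $\pi^+_\mu$.
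\end{proof}

\subsection{Necessary conditions---splitting of the separatrices}

For a $2\pi$-periodic function $\phi$ holomorphic in $\operatorname{Im}\theta>0$, put
\[
\M[\phi]=\frac1{2\pi}\int_{\rmi c}^{\rmi c+2\pi}\phi(\theta)\,d\theta,\qquad c>0 .
\]
This does not depend on $c$, and $\M[\phi']=0$. For trigonometric polynomials it is the usual mean value.

\begin{lemma}\label{lem:mel}
Let either $j=1$ and $\eta=1$, or $j=2$, $U$ be linear and $\eta=f(\theta,P(\theta))$. If $\partial D/\partial\mu_j(0)=0$, then
\begin{equation}\label{eq:mel}
\M\left[\frac{\eta\,\langle w,P\rangle}{\cos^2\theta}\right]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Invariance of the graphs means that $N\,\partial_\theta G^\pm=G^\pm\times w$. Differentiating at $\mu=0$, we see that $\xi=\partial G^\pm/\partial\mu_j$ satisfies
\begin{equation}\label{eq:xi}
\xi'\cos\theta=\xi\times w-\eta P' .
\end{equation}
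By hypothesis the two pieces match at both ends. They give a real $C^1$ solution $\xi$ on the whole circle.

\emph{Step 1: $\xi$ is entire.} The points $\theta=\pm\pi/2$ are Fuchsian singularities of \eqref{eq:xi} with exponents $0,\pm\rmi a$. None of these is a positive integer, so the value $\xi(\pm\pi/2)$ extends to a convergent power series solution. On each side of the point, the difference between $\xi$ and this series is a real solution of the homogeneous equation. It has constant length and tends to zero, so it vanishes. Thus $\xi$ is real analytic. Since \eqref{eq:xi} has no singularities off the real axis, $\xi$ is entire and $2\pi$-periodic.

\emph{Step 2: a linear functional.} A period in $\operatorname{Im}\theta>0$ corresponds to a loop going twice around $s=\rmi$, and $M_+^2=-\id$. Hence all solutions of \eqref{eq:P} are $2\pi$-periodic in this half-plane. On the three-dimensional space of these solutions define
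\[
\Lambda(W)=\M\big[\eta\,\langle w,W\rangle/\cos^2\theta\big].
\]
For any solution $Y$, equation \eqref{eq:xi} gives
\[
\langle\xi,Y\rangle'=-\eta\,\langle w,Y\times P\rangle/\cos^2\theta .
\]
So $\Lambda(Y\times P)=0$. In other words, $\Lambda$ vanishes on the plane of solutions orthogonal to $P$.

\emph{Step 3: one more zero of $\Lambda$.} Put $\zeta=\rme^{\rmi\theta}$. As $\zeta\to0$ we have $w/\cos\theta=w_0+O(\zeta^2)$, where $w_0=(\rmi a,b,0)$. Thus $\zeta=0$ is a Fuchsian point of \eqref{eq:P}. Its residue $W\mapsto-\rmi\,W\times w_0$ is skew-symmetric and has eigenvalues $0,\pm p$, with eigenvectors $w_0,w_\pm$. By skew-symmetry $\langle w_+,w_0\rangle=\langle w_+,w_+\rangle=0$, and therefore $\langle w_+,w_-\rangle\ne0$.

The largest exponent gives a solution $W_+=\zeta^p(w_++O(\zeta))$. Since $P$ has exact degree $p$, we may normalize $w_-$ so that $P=\zeta^{-p}(w_-+O(\zeta))$. Hence the constant $\langle W_+,P\rangle=\langle w_+,w_-\rangle$ is non-zero. On the other hand,
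\[
\eta/\cos\theta=O(\zeta^{-p}),\qquad \langle w,W_+\rangle/\cos\theta=O(\zeta^{p+1}).
\]
Letting $c\to\infty$ gives $\Lambda(W_+)=0$.

So $\Lambda$ vanishes on a plane and on a vector outside it. Therefore $\Lambda=0$, and in particular $\Lambda(P)=0$.
\end{proof}

\subsection{The gyrostatic term and Wilson polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:pot}(b)]
We show that \eqref{eq:mel} fails for $\eta=1$. Integrate by parts, using $(1/\cos\theta)'=\sin\theta/\cos^2\theta$ and $P_1'=-bP_3$. Proposition~\ref{pro:P} then gives
\[
L:=\M\left[\frac{aP_1\sin\theta+bP_2\cos\theta}{\cos^2\theta}\right]
=b\,\M\left[\frac{aP_3+P_2}{\cos\theta}\right]
=-2b\sum_{j\ge1}j\,c_j\frac{(1/2)_j}{j!}.
\]
By \eqref{eq:c}, with $n=(p-3)/2$,
\[
L=-b\,c_1\;{}_4F_3\!\left(\begin{matrix}-n,\ n+3,\ \tfrac32,\ \tfrac32\\[2pt] 2,\ \tfrac{5+\rmi a}2,\ \tfrac{5-\rmi a}2\end{matrix};1\right),\qquad c_1\neq0 .
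\]

Recall the following result of Wilson \cite{Wi}. Suppose $A_1,\dots,A_4$ have positive real parts and the non-real ones occur in conjugate pairs. Then, up to non-zero factors, the functions
\[
{}_4F_3\!\left(\begin{matrix}-n,\ n+\sum A_i-1,\ A_1+\rmi X,\ A_1-\rmi X\\ A_1+A_2,\ A_1+A_3,\ A_1+A_4\end{matrix};1\right)
\]
are real polynomials of degree $n$ in $X^2$, orthogonal with respect to a positive weight on $0<X^2<\infty$. Consequently all their zeros lie in this open interval.

Our series is the value at $X=0$ for
\[
(A_1,A_2,A_3,A_4)=\big(\tfrac32,\ \tfrac12,\ 1+\tfrac{\rmi a}2,\ 1-\tfrac{\rmi a}2\big).
\]
Hence $L\ne0$. By Lemma~\ref{lem:mel}, $\partial D/\partial\mu_1(0)\neq0$. Since $g\ne0$,
\[
D(\varepsilon g,\varepsilon^2)=\varepsilon g\,\frac{\partial D}{\partial\mu_1}(0)+O(\varepsilon^2)\ne0
\]
for small $\varepsilon>0$. Lemma~\ref{lem:nec} completes the proof.
\end{proof}

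\section{The heavy gyrostat}

\begin{problem}
Find all $\mathbb I$, $r$ and $k$ for which \eqref{eq:main} with $V=\langle r,\gamma\rangle$ has an additional integral.
\end{problem}

\begin{theorem}\label{thm:heavy}
Let $\mathbb I$ be unbalanced and $V=\langle r,\gamma\rangle$. The following are equivalent:
\begin{enumerate}
\item[(i)] one of these two conditions holds:
\begin{align}
&\text{\eqref{eq:O} holds},\qquad r=0,\qquad k_3=0; \label{eq:E}\\
&\text{\eqref{eq:O} holds with }p=1,\qquad r_1=0,\qquad I_{22}r_2+I_{23}r_3=0; \label{eq:H}
\end{align}
\item[(ii)] there is a polynomial additional integral;
\item[(iii)] there is an additional integral of class $C^1$;
\item[(iv)] there are levels of arbitrarily large energy which carry a regular integral.
\end{enumerate}
\end{theorem}

For $k=0$, condition \eqref{eq:H} is the nonholonomic Hess case of \cite{BBK,BBM1}. For $k\ne0$ it is the analogue of Sretensky's gyrostatic extension of that case.

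The implication (i)$\Rightarrow$(ii) follows from Proposition~\ref{pro:P} and \eqref{eq:hess}. The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) was shown in Section~2. It remains to prove (iv)$\Rightarrow$(i), so we assume (iv).

The conditions on $r$ are homogeneous, so we rescale $r$ and write $U=\langle r,\gamma\rangle$. By Theorem~\ref{thm:pot}, condition \eqref{eq:O} holds and
\begin{equation}\label{eq:pg}
(p^2-1)g=0 .
\end{equation}
Moreover, both conclusions of Lemma~\ref{lem:nec} hold along a sequence $\varepsilon\to0$. The function $f$ in \eqref{eq:lev} is now
\begin{equation}\label{eq:f}
f=r_3(a\gamma_2\cos\theta+b\gamma_1\sin\theta)-\gamma_3(ar_2\cos\theta+br_1\sin\theta).
\end{equation}

\subsection{Necessary conditions---permanent rotations}

\begin{proposition}\label{pro:focus}
Under assumption (iv), $r_1=0$ and $r_3\big(ar_2+(p^2-2)r_3\big)=0$.
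\end{proposition}

\begin{proof}
Write $w=\Omega(\cos\chi,\sin\chi,0)$ with $\Omega=|w|$. Then $\chi'=-ab/\Omega^2\ne0$. On the sphere use the longitude $\varphi$ and $z=\gamma_3$. The Poisson equations become
\[
\frac{d\varphi}{d\tau}=\frac{\Omega z\cos(\chi-\varphi)}{\sqrt{1-z^2}},\qquad
\frac{dz}{d\tau}=\Omega\sqrt{1-z^2}\,\sin(\chi-\varphi).
\]
At the equilibrium $z_\mu^+$ we have $\gamma=w/\Omega$ and $N=0$. The Jacobi matrix in the variables $(\theta,\varphi,z)$ is
\[
\begin{pmatrix}N_\theta&N_\varphi&N_z\\0&0&\Omega\\ \Omega\chi'&-\Omega&0\end{pmatrix}.
\]
Its characteristic polynomial is
\[
(\nu-N_\theta)(\nu^2+\Omega^2)-\Omega\chi'(\Omega N_\varphi+\nu N_z).
\]
By Lemma~\ref{lem:nec}, two of its roots sum to zero. The third root is then the trace $N_\theta$, whence
\begin{equation}\label{eq:foc}
\Omega N_\varphi+N_\theta N_z=0 .
\end{equation}

Put $Z=\mu_1/\rho^3+2\mu_2f/\rho^4$. At the equilibrium, \eqref{eq:f} gives $f=abr_3/\Omega$ and
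\begin{align*}
N_\theta&=-\sin\theta,\\
N_z&=\mu_2\big[r_3Z-(ar_2\cos\theta+br_1\sin\theta)/\rho^2\big],\\
\Omega N_\varphi&=\mu_2\big[(ar_2\sin\theta-br_1\cos\theta)Z-p^2r_3\sin\theta\cos\theta/\rho^2\big].
\end{align*}
After division by $\mu_2$, equation \eqref{eq:foc} reads
\[
br_1\Big(\frac{\sin^2\theta}{\rho^2}-Z\cos\theta\Big)
+\sin\theta\Big[(ar_2-p^2r_3)\frac{\cos\theta}{\rho^2}+(ar_2-r_3)Z\Big]=0 .
\]
Letting $\varepsilon\to0$, so that $\theta\to\pi/2$, $\rho\to1$ and $Z\to0$, we obtain $r_1=0$.

The square bracket must then vanish. Substituting $\cos\theta=-\mu_1/\rho-\mu_2f/\rho^2$, which is the equation $N=0$, turns the bracket into
\[
(p^2-1)\frac{\mu_1r_3}{\rho^3}+\big(ar_2+(p^2-2)r_3\big)\frac{\mu_2\,ab\,r_3}{\Omega\rho^4}.
\]
The first term is zero by \eqref{eq:pg}, and the proposition follows.
\end{proof}

\subsection{Necessary conditions---the gravitational term}

We have $D(\varepsilon g,0)=0$ for all small $\varepsilon$. For $g=0$ this is trivial. For $g\ne0$ we have $p=1$, and the claim follows from Lemma~\ref{lem:nec} applied to the integral \eqref{eq:hess} with $U=0$. Therefore
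\[
D(\varepsilon g,\varepsilon^2)=\varepsilon^2\,\frac{\partial D}{\partial\mu_2}(0)+O(\varepsilon^3).
\]
The left-hand side vanishes along a sequence $\varepsilon\to0$, so $\partial D/\partial\mu_2(0)=0$. By Lemma~\ref{lem:mel} and \eqref{eq:f} with $r_1=0$,
\begin{equation}\label{eq:B}
B:=\M\Big[\big(r_3(aP_2+bsP_1)-ar_2P_3\big)(asP_1+bP_2)\Big]=0 .
\end{equation}

Put $\sigma=s'=1+s^2=1/\cos^2\theta$, and
\[
m_2=\M[\sigma P_2^2],\qquad m_3=\M[\sigma P_3^2],\qquad m=m_2+m_3 .
\]
The functions $P_2/\cos\theta$ and $P_3/\cos\theta$ are non-zero real trigonometric polynomials, so $m_2,m_3>0$.

\begin{proposition}\label{pro:B}
We have $m_2\le4a^2m_3$ and
\begin{equation}\label{eq:Bval}
B=\frac{am}{b}\Big(ar_2+\frac{r_3}2\Big)-\frac{b}{2a}\,(4a^2m_3-m_2)\,r_3 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\M[\sigma]=0$ and $|P|=1$, we have $\M[\sigma P_1^2]=-m$. Apply $\M$ to the derivatives of $sP_1^2$, $P_1P_2$, $sP_2^2$, $P_1P_3$ and $sP_2P_3$, in this order. Using \eqref{eq:P}, we get
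\begin{align}
2b\,\M[sP_1P_3]&=-m, \label{i1}\\
b\,\M[P_2P_3]&=a\,\M[sP_1P_3], \label{i2}\\
2a\,\M[s^2P_2P_3]&=-m_2, \label{i3}\\
a\,\M[sP_1P_2]&=b\,\M[P_1^2-P_3^2], \label{i4}\\
b\,\M[sP_1P_2]&=a\,\M[s^2(P_2^2-P_3^2)]-\M[\sigma P_2P_3]. \label{i5}
\end{align}
By \eqref{i1} and \eqref{i2}, the coefficient of $r_2$ in $B$ is $-2a^2\M[sP_1P_3]=a^2m/b$. The coefficient of $r_3$ is
\[
ab\,\M[s^2P_1^2+P_2^2]+(a^2+b^2)\M[sP_1P_2].
\]
By \eqref{i4} and \eqref{i5} it equals
\[
ab\,\M[\sigma(P_1^2+P_2^2-P_3^2)]-b\,\M[\sigma P_2P_3]=-2ab\,m_3-b\,\M[\sigma P_2P_3].
\]
Finally, \eqref{i1}--\eqref{i3} give $\M[\sigma P_2P_3]=-am/(2b^2)-m_2/(2a)$. This proves \eqref{eq:Bval}.

For the inequality, write \eqref{i3} as a mean over the real circle and apply the Cauchy--Schwarz inequality:
\[
m_2=-2a\,\M\Big[\sin^2\theta\,\frac{P_2}{\cos\theta}\,\frac{P_3}{\cos\theta}\Big]\le2a\sqrt{m_2m_3}. \qedhere
\]
\end{proof}

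\begin{proof}[End of the proof of Theorem~\ref{thm:heavy}]
Suppose $p=1$. Then $m_2=a^2/b^2$, $m_3=1/b^2$ and $m=1$, so $B=(a/b)(ar_2-r_3)$. Since $a=-I_{22}/I_{23}$, the equations $B=0$ and $r_1=0$ give \eqref{eq:H}.

Suppose $p\ge3$. Then $g=0$ by \eqref{eq:pg}. If $r_3\ne0$, Proposition~\ref{pro:focus} gives $ar_2=(2-p^2)r_3$, and Proposition~\ref{pro:B} yields
\[
\frac B{r_3}\le\frac{am}b\Big(\frac52-p^2\Big)<0 ,
\]
contradicting \eqref{eq:B}. Hence $r_3=0$. Now $B=a^2m\,r_2/b$, so $r_2=0$ as well. This is \eqref{eq:E}.
\end{proof}

\section{Conclusion}

The unbalanced inertia tensors for which some smooth potential and some gyrostatic momentum admit an additional integral are exactly those satisfying \eqref{eq:O}. In a uniform gravity field the only cases are \eqref{eq:E} and \eqref{eq:H}, and in both the integral can be taken polynomial.

The restriction to high energies in Theorem~\ref{thm:pot} cannot be dropped. If $V=0$ and $0<2h<g^2$, then $\theta$ is monotone and the return map on the sphere is a rotation. Its axis gives a non-constant analytic integral on that level.

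We have not classified the non-linear potentials which admit an additional integral when \eqref{eq:O} holds. By \eqref{eq:hess}, for $p=1$ every function of $\gamma_2+a\gamma_3$ is such a potential. Whether there are other non-constant ones, in particular for $p\ge3$, remains open.

\end{document}
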